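\documentclass[reqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage[normalem]{ulem}
\usepackage[bookmarks=false]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sfX}{\mathsf{X}}
\newcommand{\sfY}{\mathsf{Y}}
\newcommand{\sfZ}{\mathsf{Z}}
\newcommand{\sfd}{\mathsf{d}}
\newcommand{\ff}{\boldsymbol{f}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\TL}{\mathrm{TL}_p}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Transport representations of Lipschitz transformations\\ of probability measures: a short proof}
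\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F$ be a Lipschitz map between Wasserstein spaces, the first one built over a length space, which does not split the atoms of empirical measures. Lavenant and Savar\'e proved that $F(\mu)$ is the push-forward of $\mu$ by a map $\ff(\cdot,\mu)$, with $\ff$ jointly continuous on the pairs $(x,\mu)$ such that $x\in\supp(\mu)$. We give a short and elementary proof. On a dense class of discrete measures there is only one possible $\ff$, and it satisfies an explicit pointwise estimate. The theorem follows by extending $\ff$ by continuity, with no space of functions and no compactness criterion, and the estimate provides a modulus of continuity. We also prove directly their companion theorem, in which $F$ is only continuous and $\ff$ is Borel.
\end{abstract}

\section{Introduction}

Let $\sfX$ and $\sfY$ be complete separable metric spaces, and let $F$ send probability measures on $\sfX$ to probability measures on $\sfY$. A \emph{transport representative} of $F$ is a $\sfY$-valued map $\ff$ such that
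\begin{equation}
\label{eq:rep}
F(\mu)=\ff(\cdot,\mu)_\sharp\mu\qquad\text{for every $\mu$ in the domain of $F$},
\end{equation}
where $\sharp$ denotes the push-forward. One can picture $\mu$ as a cloud of particles, each of them moved by a rule which may look at the whole cloud.

Such a rule sends an atom to a single point, so \eqref{eq:rep} fails if $F$ splits atoms. Lavenant and Savar\'e \cite{LS} showed that nothing else can go wrong when $F$ is continuous. When $F$ is Lipschitz and $\sfX$ is a length space, they also obtained a unique jointly continuous representative. The aim of this article is a simpler proof of this last result, in its full generality.

\subsection{Motivations}

\paragraph{Transformers and Lagrangian representations}
Transformers act on empirical measures through maps of the form \eqref{eq:rep}, and on compact domains they approximate any continuous $\ff$ \cite{FHP}. One would therefore like to recognize from $F$ alone whether a continuous representative exists. On compact Euclidean domains, Furuya, de Hoop and Lassas \cite{FHL} gave a characterization involving a derivative of $F$, whereas the sufficient condition of \cite{LS} is purely metric. Approximate representations of maps which may split atoms are studied in \cite{FNC}. Formula \eqref{eq:rep} also arises for Lipschitz maps of random variables which are invariant by measure-preserving isomorphisms \cite{CSS}. In that setting the particles come with labels, while here the labels have to be recovered from $F$.

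\paragraph{The existing proof}
In \cite{LS} the representative is first identified on a dense class of discrete measures. The map $\mu\mapsto(\mu,\ff(\cdot,\mu))$ is then extended with values in the space $\TL$ of pairs made of a measure and an $L^p$ function. As this space is not complete, the extension requires a compactness criterion \cite[Theorem 3.8]{LS}, which rests on the hemicontinuity of the set of couplings. The result is defined only almost everywhere. To return to pointwise values, the authors develop a notion of graph convergence and a Lusin-type theorem for $\TL$ \cite[Theorem 3.14]{LS}. We will see that all of this can be avoided by working with pointwise values from the start.

\subsection{A snapshot of the results}

Fix $p\in[1,+\infty)$. The notations are standard and are recalled in Section~\ref{sec:prelim}.

\begin{definition}
A probability measure is \emph{empirical} if it has finite support and rational masses. The map $F$ is \emph{non-splitting on empirical measures} if each empirical $\mu$ admits a map $g:\sfX\to\sfY$ with $g_\sharp\mu=F(\mu)$.
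\end{definition}

Since \eqref{eq:rep} ignores the values of $\ff(\cdot,\mu)$ outside the support of $\mu$, the natural domain of $\ff$ is
\begin{equation*}
\cS=\{(x,\mu)\in\sfX\times\cP_p(\sfX)\ :\ x\in\supp(\mu)\},
\end{equation*}
with the topology inherited from $\sfX\times\cP_p(\sfX)$. The main theorem is the following.

\begin{theorem}
\label{thm:lip}
Let $\sfX$ be a length space, and let $F:\cP_p(\sfX)\to\cP_p(\sfY)$ be $L$-Lipschitz for $W_p$ and non-splitting on empirical measures.

Then $F$ has a Borel transport representative $\ff:\sfX\times\cP_p(\sfX)\to\sfY$ whose restriction to $\cS$ is continuous. Any two such representatives agree on $\cS$, and $\ff(\cdot,\mu)$ is $L$-Lipschitz on $\supp(\mu)$ for every $\mu$. Moreover, for all $(x,\mu),(x',\mu')\in\cS$ and $r>0$,
\begin{equation}
\label{eq:point}
\sfd\big(\ff(x,\mu),\ff(x',\mu')\big)\le L\left(\sfd(x,x')+2r+\frac{2\,W_p(\mu,\mu')}{\mu(B(x,r))^{1/p}}\right),
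\end{equation}
and for all $\mu,\mu'\in\cP_p(\sfX)$ and every coupling $\eta\in\Gamma(\mu,\mu')$,
\begin{equation}
\label{eq:coupling}
\big\|\sfd\big(\ff(x,\mu),\ff(x',\mu')\big)\big\|_{L^p(\eta)}\le L\,\|\sfd(x,x')\|_{L^p(\eta)}.
\end{equation}
\end{theorem}

The qualitative part is \cite[Theorem 1.4]{LS}, and \eqref{eq:coupling} is the estimate of \cite[Theorem 5.9]{LS}. The inequality \eqref{eq:point} is what shortens the proof. We establish it for discrete measures, where it is a statement about finite sums. Its right-hand side then shows that $\ff$ maps sequences converging in $\cS$ to Cauchy sequences, so that $\ff$ extends to $\cS$ because $\sfY$ is complete. Joint continuity and the Lipschitz bound in $x$ are read off from the same inequality.

Several ingredients come from earlier work. Measures whose subsets have distinct masses were used for this problem in \cite{FHL} and \cite{LS}, and Lemma~\ref{lm:labels} is a version of \cite[Lemma 4]{FHL} and \cite[Proposition 4.4]{LS}. Proposition~\ref{prop:coupling} is \cite[Proposition 5.13]{LS}. We reprove it along the same plan, with a nearest-point bound in place of cyclical monotonicity. Exchanging two pieces of mass to get a Lipschitz bound in $x$ is an idea of \cite{CSS}, used also in \cite{LS}. Finally, the closest precedent of \eqref{eq:point} is \cite[Lemma 5.15]{LS}, which is likewise proved by averaging on a ball. That lemma is deduced from the representation theorem, and it requires $x=x'$ and a common measure lying below $\mu$ and $\mu'$. Thus it cannot compare discrete measures with disjoint supports, as our construction must. Our contribution is to remove these restrictions and to use the estimate to build $\ff$.

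We also give a direct proof of the other representation theorem of Lavenant and Savar\'e, \cite[Theorem 1.3]{LS}. Here $\sfX$ need not be a length space.

\begin{theorem}
\label{thm:cont}
Let $F:\cP(\sfX)\to\cP(\sfY)$ be narrowly continuous and non-splitting on empirical measures. Then $F$ has a Borel transport representative $\ff:\sfX\times\cP(\sfX)\to\sfY$. The same holds with $\cP_p$ and $W_p$ in place of $\cP$ and the narrow topology.
\end{theorem}

The approximation result \cite[Theorem 1.5]{LS} is deduced there from the statement of Theorem~\ref{thm:lip} by a short argument, which we leave unchanged.

\subsection{Organization of the article}

Section~\ref{sec:prelim} lists the textbook facts we need, and Section~\ref{sec:generic} contains two lemmas on discrete measures. Theorem~\ref{thm:lip} is proved in Section~\ref{sec:lip}. Theorem~\ref{thm:cont} is proved in Section~\ref{sec:cont}, independently of the former. No result of \cite{LS}, \cite{FHL} or \cite{CSS} is assumed.

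\section{Preliminaries}
\label{sec:prelim}

\subsection{Notations and standard facts}

All distances are denoted by $\sfd$, and $B(x,r)$ is the open ball. Saying that $\sfX$ is a \emph{length space} amounts to saying that, for all $x,x'\in\sfX$ and $\eps>0$, some $(\sfd(x,x')+\eps)$-Lipschitz curve $[0,1]\to\sfX$ joins $x$ to $x'$.

For a complete separable metric space $\sfZ$, we write $\cP(\sfZ)$ for the Borel probability measures with the narrow topology, and $\Gamma(\mu,\mu')$ for the couplings of $\mu$ and $\mu'$. The set $\cP_p(\sfZ)$ of measures with finite $p$-th moment carries the distance
\begin{equation*}
W_p(\mu,\mu')=\min_{\eta\in\Gamma(\mu,\mu')}\|\sfd(z,z')\|_{L^p(\eta)}.
\end{equation*}
The proof of Theorem~\ref{thm:lip} relies on three classical facts.
\begin{itemize}
\item Finitely supported measures are dense in $\cP_p(\sfZ)$. Convergence in $W_p$ is equivalent to narrow convergence together with convergence of the $p$-th moments, and it implies convergence of the integrals of continuous functions with growth of order at most $p$ \cite[Theorems 6.9 and 6.18]{Villani}.
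\item (Portmanteau theorem \cite[Theorem 11.1.1]{Dudley}.) If $\mu_n\to\mu$ narrowly and $U$ is open, then $\liminf_n\mu_n(U)\ge\mu(U)$. If also $\mu(\partial U)=0$, then $\mu_n(U)\to\mu(U)$.
\item (Skorokhod's theorem \cite[Theorem 8.5.4]{Bogachev}.) If $\mu_n\to\mu$ narrowly, there are random variables $Z_n,Z$ with laws $\mu_n,\mu$ such that $Z_n\to Z$ almost surely.
\end{itemize}

\subsection{A preliminary result on supports}

\begin{lemma}
\label{lm:supp}
Let $\mu_n\to\mu$ in $\cP_p(\sfX)$.
\begin{enumerate}
\item If $x_n\to x$ and $r>0$, then $\liminf_n\mu_n(B(x_n,r))\ge\mu(B(x,r))$.
\item Every $x\in\supp(\mu)$ is the limit of a sequence $x_n\in\supp(\mu_n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $s<r$ we have $B(x,s)\subset B(x_n,r)$ when $n$ is large. Apply the portmanteau theorem to $B(x,s)$ and let $s\uparrow r$ to get the first claim. If $x\in\supp(\mu)$, it follows that for each $r>0$ we have $\mu_n(B(x,r))>0$ when $n$ is large. Hence $\dist(x,\supp(\mu_n))\to0$.
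\end{proof}

\section{Generic discrete measures}
\label{sec:generic}

The following condition lets the masses of the atoms play the role of labels.

\begin{definition}
A probability measure is \emph{generic} if it is empirical and distinct subsets of its support have distinct masses.
\end{definition}

\begin{lemma}
\label{lm:generic}
\begin{enumerate}
\item The push-forward of a generic measure by any map is generic.
\item If $\mu$ is generic and $g_\sharp\mu=h_\sharp\mu$, then $g=h$ on $\supp(\mu)$.
\item Every finitely supported probability measure is a limit of generic measures with the same support. In particular, generic measures are dense in $\cP_p(\sfZ)$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Distinct subsets of $g(\supp(\mu))$ have distinct preimages in $\supp(\mu)$.

2. For each $y$, the subsets $\{g=y\}$ and $\{h=y\}$ of $\supp(\mu)$ have the same mass, so they coincide.

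3. The vectors of $(0,+\infty)^m$ with two equal subset sums lie in a finite union of hyperplanes. Approximate the vector of masses by positive rational vectors outside this union, and divide each of them by the sum of its entries.
\end{proof}

\begin{lemma}
\label{lm:labels}
Let $a_1,\dots,a_m$ be the masses of the atoms of a generic measure, and let $a_i^n\ge0$ converge to $a_i$ for each $i$. Assume that the probability measures $\nu_n=\sum_i a_i^n\delta_{y_i^n}$ converge narrowly to $\nu=\sum_i a_i\delta_{y_i}$, the points being not necessarily distinct. Then $y_i^n\to y_i$ for each $i$.
\end{lemma}

\begin{proof}
Fix $i$ and let $B=B(y_i,r)$, where $r>0$ is any radius small enough to have $\nu(\partial B)=0$. Put $I=\{j: y_j\in B\}$ and $I_n=\{j: y_j^n\in B\}$. Then
\begin{equation*}
\sum_{j\in I_n}a_j=\nu_n(B)+o(1)\longrightarrow\nu(B)=\sum_{j\in I}a_j.
\end{equation*}
The subset sums of $(a_j)$ are finitely many and pairwise distinct, so $I_n=I$ for $n$ large. As $i\in I$, this gives $y_i^n\in B$ for $n$ large.
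\end{proof}

\section{Existence, continuity and measurability of transport representatives}

\subsection{Lipschitz transformation $F$}
\label{sec:lip}

We work under the assumptions of Theorem~\ref{thm:lip}. Let $\cS_0$ be the set of $(x,\mu)\in\cS$ with $\mu$ generic. It is dense in $\cS$ by Lemmas~\ref{lm:generic}(3) and~\ref{lm:supp}(2). For generic $\mu$, the non-splitting assumption and Lemma~\ref{lm:generic}(2) give exactly one map $\ff(\cdot,\mu):\supp(\mu)\to\sfY$ which pushes $\mu$ to $F(\mu)$. This defines $\ff$ on $\cS_0$. We prove the two estimates there, and then extend $\ff$.

\begin{proposition}
\label{prop:coupling}
The estimate \eqref{eq:coupling} holds whenever $\mu$ and $\mu'$ are generic.
\end{proposition}

\begin{proof}
\uline{The coupling $\eta$ is generic.}
Write $\eta=\sum_i a_i\delta_{(x_i,x_i')}$, the pairs being distinct. Fix $\eps>0$ and join $x_i$ to $x_i'$ by a $(\sfd(x_i,x_i')+\eps)$-Lipschitz curve $x_i(t)$, $t\in[0,1]$. The measure $\mu_t=\sum_i a_i\delta_{x_i(t)}$ is a push-forward of $\eta$, hence generic. With $y_i(t)=\ff(x_i(t),\mu_t)$ we have $F(\mu_t)=\sum_i a_i\delta_{y_i(t)}$, and
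\begin{equation*}
W_p(F(\mu_s),F(\mu_t))\le L\,W_p(\mu_s,\mu_t)\le K|s-t|,\qquad K=L\big(\|\sfd(x,x')\|_{L^p(\eta)}+\eps\big).
\end{equation*}
By Lemma~\ref{lm:labels} each curve $y_i$ is continuous. Set
\begin{equation*}
D(s,t)=\Big(\sum_i a_i\,\sfd(y_i(s),y_i(t))^p\Big)^{1/p}.
\end{equation*}
Fix $t$. When $s$ is close to $t$, for every $i$ the point of the finite set $\supp(F(\mu_t))$ nearest to $y_i(s)$ is $y_i(t)$. Any coupling of $F(\mu_s)$ and $F(\mu_t)$ must carry the mass located at $y_i(s)$ into that set. Therefore
\begin{equation*}
D(s,t)\le W_p(F(\mu_s),F(\mu_t))\le K|s-t|\qquad\text{for $s$ close to $t$}.
\end{equation*}
As $D$ is continuous, there is a largest $t\in[0,1]$ with $D(0,t)\le Kt$. It equals $1$, since otherwise the triangle inequality would give $D(0,s)\le Ks$ for $s$ slightly larger than $t$. So $D(0,1)\le K$. Now $D(0,1)$ is the left-hand side of \eqref{eq:coupling}, and we let $\eps\to0$.

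\uline{The coupling $\eta$ is arbitrary.}
Its support is finite, so it is a limit of generic measures $\eta_n$ with the same support. Their marginals $\mu_n,\mu_n'$ are generic, have the same supports as $\mu,\mu'$, and converge to them. By continuity of $F$,
\begin{equation*}
\sum_{x\in\supp(\mu)}\mu_n(\{x\})\,\delta_{\ff(x,\mu_n)}=F(\mu_n)\longrightarrow F(\mu)=\sum_{x\in\supp(\mu)}\mu(\{x\})\,\delta_{\ff(x,\mu)}.
\end{equation*}
Since $\mu$ is generic, Lemma~\ref{lm:labels} gives $\ff(x,\mu_n)\to\ff(x,\mu)$ for each $x\in\supp(\mu)$. The same holds for $\mu'$. Thus \eqref{eq:coupling} for $\eta_n$, an inequality between finite sums, passes to the limit.
\end{proof}

\begin{proposition}
\label{prop:point}
The estimate \eqref{eq:point} holds for all $(x,\mu),(x',\mu')\in\cS_0$ and $r>0$.
\end{proposition}

\begin{proof}
\uline{Exchanging two atoms.}
Let $u\ne v$ be atoms of $\mu$, both of mass at least $\theta>0$. Couple $\mu$ with itself by sending a mass $\theta$ from $u$ to $v$, a mass $\theta$ from $v$ to $u$, and leaving the rest in place. Proposition~\ref{prop:coupling} reads
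\begin{equation*}
2\theta\,\sfd(\ff(u,\mu),\ff(v,\mu))^p\le 2\theta\,L^p\,\sfd(u,v)^p.
\end{equation*}
So $\ff(\cdot,\mu)$ is $L$-Lipschitz on $\supp(\mu)$, and likewise for $\mu'$.

\uline{Choosing a good pair.}
Let $\eta\in\Gamma(\mu,\mu')$ be optimal, and for $(z,z')\in\supp(\eta)$ put
\begin{equation*}
h(z,z')=\sfd(\ff(z,\mu),\ff(z',\mu'))+L\,\sfd(z,z').
\end{equation*}
Proposition~\ref{prop:coupling} gives $\|h\|_{L^p(\eta)}\le 2L\,W_p(\mu,\mu')$. The set $B(x,r)\times\sfX$ has $\eta$-mass $\mu(B(x,r))>0$, so it contains a pair $(z,z')\in\supp(\eta)$ with
\begin{equation*}
h(z,z')\le\frac{2L\,W_p(\mu,\mu')}{\mu(B(x,r))^{1/p}}.
\end{equation*}
For this pair $\sfd(x,z)\le r$ and $\sfd(z',x')\le\sfd(z,z')+r+\sfd(x,x')$. Hence, by the first step,
\begin{align*}
\sfd(\ff(x,\mu),\ff(x',\mu'))&\le L\,\sfd(x,z)+\sfd(\ff(z,\mu),\ff(z',\mu'))+L\,\sfd(z',x')\\
&\le L\,\sfd(x,x')+2Lr+h(z,z').\qedhere
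\end{align*}
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:lip}}]
\uline{Extension to $\cS$.}
Let $(x_n,\mu_n)\in\cS_0$ converge to $(x,\mu)\in\cS$. For each $r>0$, Lemma~\ref{lm:supp}(1) gives $\liminf_n\mu_n(B(x_n,r))>0$, so by Proposition~\ref{prop:point}
\begin{equation*}
\limsup_{n,k\to\infty}\sfd(\ff(x_n,\mu_n),\ff(x_k,\mu_k))\le 2Lr.
\end{equation*}
As $r$ is arbitrary, $\ff(x_n,\mu_n)$ is a Cauchy sequence in $\sfY$, and we call its limit $\ff(x,\mu)$. Interlacing two sequences shows that the limit depends only on $(x,\mu)$. In particular the values on $\cS_0$ are unchanged.

\uline{Regularity.}
By Lemma~\ref{lm:supp}(1) again, \eqref{eq:point} passes to the limit and holds on all of $\cS$. Letting $(x',\mu')\to(x,\mu)$ and then $r\to0$ in \eqref{eq:point} shows that $\ff$ is continuous on $\cS$. Taking $\mu'=\mu$ and $r\to0$ shows that $\ff(\cdot,\mu)$ is $L$-Lipschitz on $\supp(\mu)$. The set $\cS$ is Borel, being the intersection over $k\ge1$ of the sets $\{(x,\mu):\mu(B(x,1/k))>0\}$, which are open by Lemma~\ref{lm:supp}(1). Giving $\ff$ a constant value outside $\cS$ thus produces a Borel map.

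\uline{Proof of \eqref{eq:rep} and \eqref{eq:coupling}.}
Let $\mu,\mu'\in\cP_p(\sfX)$ and $\eta\in\Gamma(\mu,\mu')$. Take generic measures $\eta_n\to\eta$ in $\cP_p(\sfX\times\sfX)$. Their marginals $\mu_n,\mu_n'$ are generic and converge to $\mu,\mu'$ in $W_p$. Skorokhod's theorem provides random pairs $(U_n,U_n')\to(U,U')$ almost surely, with laws $\eta_n$ and $\eta$. Each of these variables lies almost surely in the support of its law, so continuity on $\cS$ gives
\begin{equation*}
\ff(U_n,\mu_n)\to\ff(U,\mu),\qquad\ff(U_n',\mu_n')\to\ff(U',\mu')\qquad\text{almost surely}.
\end{equation*}
The law of $\ff(U_n,\mu_n)$ is $F(\mu_n)$, which converges to $F(\mu)$. Hence $\ff(U,\mu)$ has law $F(\mu)$, which is \eqref{eq:rep}. The estimate \eqref{eq:coupling} follows from Proposition~\ref{prop:coupling} for $\eta_n$, by Fatou's lemma on the left and by the convergence $\eta_n\to\eta$ in $W_p$ on the right.

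\uline{Uniqueness.}
Any transport representative agrees with $\ff$ on the dense set $\cS_0$, by Lemma~\ref{lm:generic}(2). If its restriction to $\cS$ is continuous, it agrees with $\ff$ on $\cS$.
\end{proof}

\begin{remark}
The other quantitative statements of \cite{LS} follow at once. Applying \eqref{eq:coupling} to an optimal coupling shows that $\mu\mapsto(\mathrm{id},\ff(\cdot,\mu))_\sharp\mu$ is $(1+L^p)^{1/p}$-Lipschitz into $\cP_p(\sfX\times\sfY)$, for the $\ell_p$ product distance. This is the $\TL$ bound of \cite[Theorem 5.9]{LS}. Next, assume that $\mu(B(x,r))\ge c\,r^k$ for $r\le1$, with $c,k>0$, and that $0<W_p(\mu,\mu')\le1$. The choice $r=W_p(\mu,\mu')^{p/(p+k)}$ in \eqref{eq:point} gives, for every $x'\in\supp(\mu')$,
\begin{equation*}
\sfd(\ff(x,\mu),\ff(x',\mu'))\le L\,\sfd(x,x')+2L\,(1+c^{-1/p})\,W_p(\mu,\mu')^{p/(p+k)}.
\end{equation*}
This recovers \cite[Corollary 5.16]{LS}, without any lower bound on $\mu'$.
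\end{remark}

\subsection{Continuous transformation $F$}
\label{sec:cont}

We now work under the assumptions of Theorem~\ref{thm:cont}, treating its two versions together. As in \cite[Lemma 5.4 and Proposition 5.5]{LS}, the atoms are placed by a tightness argument and the diffuse part is moved by a quantile function. The difference is that the measurable selection is applied only to the images of the atoms, rather than to transport plans, so that $\TL$ is again not needed.

We use two results of descriptive set theory. Every Polish space is Borel isomorphic to a Borel subset of $[0,1]$ \cite[Theorem 15.6]{Kechris}. If $\mathsf W,\sfZ$ are Polish and $R\subset\mathsf W\times\sfZ$ is a Borel set whose sections $R_w$ are all nonempty and compact, then $R$ contains the graph of a Borel map $\mathsf W\to\sfZ$ (a case of the Arsenin--Kunugui theorem \cite[Theorem 18.18]{Kechris}).

\begin{lemma}
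\label{lm:atoms}
Let $(x_k)$ be the distinct atoms of a measure $\mu$ in the domain of $F$, and $(a_k)$ their masses. There are points $y_k\in\sfY$ such that $\sum_k a_k\delta_{y_k}\le F(\mu)$.
\end{lemma}

\begin{proof}
Let $\mu_n$ be the empirical measure of the first $n$ terms of an i.i.d.\ sequence with law $\mu$. Almost surely $\mu_n\to\mu$ narrowly \cite[Theorem 11.4.1]{Dudley}, and by the law of large numbers $\mu_n(\{x_k\})\to a_k$ for all $k$ and the $p$-th moments converge when $\mu\in\cP_p(\sfX)$. Fix such an outcome, and write $F(\mu_n)=(g_n)_\sharp\mu_n$. These measures converge to $F(\mu)$, so they are tight by Prokhorov's theorem. For $n$ large they give mass at least $a_k/2$ to $g_n(x_k)$, so the sequence $(g_n(x_k))_n$ is relatively compact for each $k$. Along a diagonal subsequence, $g_n(x_k)\to y_k$ for all $k$. For every bounded continuous $\phi\ge0$, Fatou's lemma gives along this subsequence
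\begin{equation*}
\sum_k a_k\phi(y_k)\le\liminf_n\sum_k\mu_n(\{x_k\})\,\phi(g_n(x_k))\le\lim_n\int\phi\dd F(\mu_n)=\int\phi\dd F(\mu).\qedhere
\end{equation*}
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:cont}}]
Fix $y_*\in\sfY$ and identify $\sfX$ and $\sfY$, as measurable spaces, with Borel subsets of $[0,1]$. The Borel $\sigma$-algebras of $\cP$ and $\cP_p$ are generated by the evaluations $\mu\mapsto\mu(A)$, so they are not affected. For a finite measure $\rho$ on $[0,1]$ and $t\ge0$, let
\begin{equation*}
Q(\rho,t)=\inf\{s\in[0,1]\ :\ \rho([0,s])\ge t\},\qquad\text{with }\inf\emptyset=1.
\end{equation*}
The maps $(\rho,s)\mapsto\rho(\{s\})$ and $(\rho,s)\mapsto\rho([0,s])$ are jointly measurable by the monotone class theorem. So is $Q$, because for $s<1$ the condition $Q(\rho,t)\le s$ means $\rho([0,s])\ge t$.

\uline{The atoms.}
Let $(q_k)_{k\in\N}$ enumerate the rationals of $(0,1)$ and put $x_k(\mu)=Q(\mu,q_k)$. Every atom of $\mu$ occurs in this list. Let $a_k(\mu)=\mu(\{x_k(\mu)\})$ if $x_k(\mu)$ differs from all the earlier terms, and $a_k(\mu)=0$ otherwise. Let $R$ be the set of pairs $(\mu,y)$, with $y\in\sfY^\N$, such that
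\begin{equation*}
\sum_k a_k(\mu)\,\delta_{y_k}\le F(\mu),\qquad\text{and}\qquad y_k=y_*\ \text{ whenever }a_k(\mu)=0.
\end{equation*}
This set is Borel, as the inequality means that $\sum_j a_j(\mu)\mathbf 1_{\{y_j=y_k\}}\le F(\mu)(\{y_k\})$ for all $k$. Its sections $R_\mu$ are nonempty by Lemma~\ref{lm:atoms}. They are compact: each coordinate $y_k$ is confined to a finite set, since $F(\mu)$ has finitely many atoms of mass at least $a_k(\mu)$ when $a_k(\mu)>0$, and the inequality can be tested on partial sums, each of which involves finitely many coordinates. We obtain a Borel selection $\mu\mapsto(y_k(\mu))_k\in R_\mu$.

\uline{The diffuse part.}
The nonnegative measures
\begin{equation*}
\rho_\mu=\mu-\sum_k a_k(\mu)\,\delta_{x_k(\mu)},\qquad\nu_\mu=F(\mu)-\sum_k a_k(\mu)\,\delta_{y_k(\mu)}
\end{equation*}
depend measurably on $\mu$ and have the same mass $m$. As $\rho_\mu$ has no atoms, $x\mapsto\rho_\mu([0,x])$ pushes it to the Lebesgue measure on $[0,m]$, which $Q(\nu_\mu,\cdot)$ pushes to $\nu_\mu$. Define
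\begin{equation*}
\ff(x,\mu)=\begin{cases}
y_k(\mu)&\text{if $x=x_k(\mu)$ and $a_k(\mu)>0$},\\
Q\big(\nu_\mu,\rho_\mu([0,x])\big)&\text{if $x$ is not an atom of $\mu$},
\end{cases}
\end{equation*}
replacing the second value by $y_*$ when it falls outside $\sfY$, which happens only on a $\rho_\mu$-null set. Then $\ff$ is Borel, and $\ff(\cdot,\mu)_\sharp\mu=\sum_k a_k(\mu)\delta_{y_k(\mu)}+\nu_\mu=F(\mu)$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Bogachev}
{\sc V.~I. Bogachev}, {\em Measure Theory}, vol.~2, Springer, 2007.

\bibitem{CSS}
{\sc G.~Cavagnari, G.~Savar\'e, and G.~E. Sodini}, {\em Extension of monotone operators and Lipschitz maps invariant for a group of isometries}, Canad. J. Math., 77 (2025), pp.~149--186.

\bibitem{Dudley}
{\sc R.~M. Dudley}, {\em Real Analysis and Probability}, Cambridge University Press, 2002.

\bibitem{FHL}
{\sc T.~Furuya, M.~V. de~Hoop, and M.~Lassas}, {\em Transformers through the lens of support-preserving maps between measures}, arXiv preprint arXiv:2509.25611, (2025).

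\bibitem{FHP}
{\sc T.~Furuya, M.~V. de~Hoop, and G.~Peyr\'e}, {\em Transformers are universal in-context learners}, arXiv preprint arXiv:2408.01367, (2024).

\bibitem{FNC}
{\sc T.~Furuya, N.~H. Nelsen, and F.~Cole}, {\em Universal approximation of measure-to-measure operators by pushforwards}, arXiv preprint arXiv:2609.35483, (2026).

\bibitem{Kechris}
{\sc A.~S. Kechris}, {\em Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{LS}
{\sc H.~Lavenant and G.~Savar\'e}, {\em Continuous transformations of probability measures and their transport representations}, arXiv preprint arXiv:2604.16653, (2026).

\bibitem{Villani}
{\sc C.~Villani}, {\em Optimal Transport: Old and New}, Springer, 2009.

\end{thebibliography}

\end{document}
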